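\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainn}{Main Theorem'}
\newtheorem*{closing}{Closing Lemma}
\numberwithin{equation}{section}

\newcommand{\Fc}{\mathcal{W}^c}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Compact Center Foliations without Dynamical Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D30, 57R30}
\keywords{Partially hyperbolic diffeomorphisms, compact foliations, bad sets, dynamical coherence}

\begin{abstract}
C. Pugh asked whether the leaves of a compact center foliation of a partially hyperbolic diffeomorphism must have bounded volume. We study this question without assuming dynamical coherence, for pointwise partially hyperbolic $\mathcal C^1$ maps with bundles of arbitrary dimensions. We show that the answer is yes when the map is transitive, volume preserving, or just chain recurrent. With no recurrence assumption, the answer is yes when the periodic leaves have finite holonomy, which removes the coherence hypothesis from a theorem of P. Carrasco. It is also yes when the bad set has Hausdorff leaf space, as it does in Sullivan's foliation. In all these cases dynamical coherence follows.
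\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Partial Hyperbolicity and Center Foliations.}

A foliation of a closed manifold by compact leaves may have leaves of arbitrarily large volume \cite{Su1}. It is expected that this cannot happen if the foliation is normally hyperbolic for some diffeomorphism. We begin by fixing the setting.

\begin{definition}
A $\mathcal C^1$ diffeomorphism $f$ of a closed connected manifold $M$ is \emph{partially hyperbolic} if there are a continuous $df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles, a Riemannian metric and $\lambda<1$ such that $\|df|E^s\|\leq\lambda$, $\|df^{-1}|E^u\|\leq\lambda$, and
$$\|d_xf(v^s)\|<\|d_xf(v^c)\|<\|d_xf(v^u)\|$$
for all $x\in M$ and all unit vectors $v^\sigma\in E^\sigma_x$.
\end{definition}

Requiring these inequalities only for an iterate gives the same class of maps \cite{Gou}. The bundles $E^s,E^u$ are tangent to invariant foliations with leaves $W^s(x),W^u(x)$ \cite{HPS}. For $A\subset M$ we write $W^\sigma(A)=\bigcup_{x\in A}W^\sigma(x)$.

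A \emph{center foliation} is an $f$-invariant continuous foliation $\Fc=\{L_x\}_{x\in M}$ with $\mathcal C^1$ leaves tangent to $E^c$. The words \emph{leaf} and \emph{saturated} refer to $\Fc$ unless we say otherwise. The foliation is \emph{compact} if all its leaves are compact, and \emph{uniformly compact} if moreover the function $\vol(x)=\vol(L_x)$ is bounded. The \emph{bad set} $B_0$ consists of the points where $\vol$ is not locally bounded.

Pugh's question (see \cite{RRU,Go}) is whether every compact center foliation is uniformly compact. It is usually studied under the additional hypothesis of \emph{dynamical coherence}: there are invariant foliations tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$ whose leaves are saturated by $\Fc$. Coherence splits the center holonomy into a stable and an unstable factor. Using this splitting, P. Carrasco \cite{Ca1} proved that a compact center foliation of a dynamically coherent map is uniformly compact if each periodic leaf has neighborhoods of bounded leaf volume inside its center stable and center unstable leaves.

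\vspace{0.2cm}
\textbf{Convention:} Throughout the paper $f$ is partially hyperbolic and $\Fc$ is a compact center foliation of $f$. Dynamical coherence is never assumed.

\subsection{Main Result.}

\begin{definition}
The map $f$ is \emph{centrally non-wandering} if for every non-empty open saturated set $O$ there is $n\geq1$ with $f^nO\cap O\neq\emptyset$.
\end{definition}

\begin{main}
Let $f$ be a partially hyperbolic diffeomorphism with a compact center foliation $\Fc$. Each of the following conditions implies that $\Fc$ is uniformly compact.
\begin{enumerate}
\item For every periodic leaf $P$, each leaf $L$ that meets $W^s(P)$ satisfies $\liminf_{n\to+\infty}\vol(f^nL)<\infty$, and each leaf $L$ that meets $W^u(P)$ satisfies $\liminf_{n\to+\infty}\vol(f^{-n}L)<\infty$.
\item The map $f$ is centrally non-wandering.
\item The leaf space $B_0/\Fc$ is Hausdorff. This holds, for instance, if $\vol|B_0$ is bounded.
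\end{enumerate}
\end{main}

Condition (1) asks for no bound that is uniform in $L$, and it follows from the hypothesis of \cite{Ca1}. It also holds if the periodic leaves have finite holonomy, because $\vol$ is bounded near such leaves. Hence the criterion of \cite{Ca1} is valid for all compact center foliations.

\begin{mainn}
A compact center foliation of a partially hyperbolic diffeomorphism, dynamically coherent or not, is uniformly compact exactly when its periodic leaves have finite holonomy.
\end{mainn}

We do not settle Pugh's question in full. Section 4 describes the case that is left.

\subsection{Recurrent Maps.}

Condition (2) makes no assumption on the holonomy of any leaf. It answers the question for conservative maps and for transitive ones.

\begin{corollary}
Suppose that $f$ preserves a probability measure of full support, or that some leaf has a dense orbit (for instance, $f$ is transitive), or that every point is chain recurrent. Then $\Fc$ is uniformly compact, and $f$ is dynamically coherent and plaque expansive.
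\end{corollary}

\begin{proof}
We check condition (2). In the first case it follows from Poincar\'e recurrence. In the second, finitely many leaves form a nowhere dense set, so the dense orbit enters each non-empty open saturated set infinitely often. In the third, periodic leaves are dense by the Closing Lemma of the Appendix. The last two assertions hold for every uniformly compact center foliation, by the work of D. Bohnet and C. Bonatti \cite{BB}.
\end{proof}

\subsection{Foliations of Sullivan Type.}

Condition (3) involves only the foliation. In Sullivan's example the bad set is a circle bundle whose fibers are the leaves (see \cite{Su1} and \cite[Section 3]{DM}), so the volume is bounded on it. This property survives taking the product with any uniformly compact foliation.

\begin{corollary}
Let $\mathcal F$ be a compact foliation whose bad set is non-empty and has bounded leaf volume. Then $\mathcal F$ is not a center foliation of any partially hyperbolic diffeomorphism.
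\end{corollary}

Section 2 collects the tools. The main ones are a closed condition on points that replaces dynamical coherence, and a way of measuring how far a path drifts across the leaves of an invariant set. In Section 3 we show that $\Fc$ is uniformly compact if all points satisfy the closed condition, and that each of (1), (2) and (3) provides a dense set of such points. Section 4 contains final remarks, and the Appendix proves the Closing Lemma.

\section{Compact Foliations}

We denote by $L(x;r)$, $W^s(x;r)$ and $W^u(x;r)$ the open balls of radius $r$ in the corresponding leaves, and put $W^\sigma(A;r)=\bigcup_{x\in A}W^\sigma(x;r)$. Paths are continuous and defined on $[0,1]$, and $\gamma_t$ denotes $\gamma|[0,t]$. A \emph{center path} is a path in a leaf of $\Fc$, and a \emph{stable path} is a path in a stable leaf. A sequence of sets $A_k$ \emph{tends to} a compact set $K$ if $\sup_{a\in A_k}d(a,K)\to0$.

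\subsection{Holonomy and Bad Sets.}

We use the following results of D.B.A. Epstein \cite{Ep1,Ep2}; see also \cite[Section 2]{Ca1}.

\begin{theorem}\label{epstein}
The function $\vol$ is lower semicontinuous, and it is locally bounded at $x$ if and only if $L_x$ has finite holonomy. The leaves with trivial holonomy form an open dense set. If $M/\Fc$ is Hausdorff then $\Fc$ is uniformly compact.
\end{theorem}

Leafwise balls of a given radius have volume bounded from below. So $\inf\vol>0$, and a leaf $L$ can be covered by $O(\vol L)$ such balls. In particular a bound on the volume gives a bound on the intrinsic diameter. By continuity of the foliation it follows that
\begin{equation}\label{conv}
x_k\to x\ \text{ and }\ \sup_k\vol(x_k)<\infty\quad\Longrightarrow\quad L_{x_k}\text{ tends to }L_x.
\end{equation}
Also, whenever $x_k\to x$, each point of $L_x$ is a limit of points of the $L_{x_k}$.

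Call a set \emph{admissible} if it is non-empty, compact, saturated and $f$-invariant. An admissible set $K$ is \emph{Hausdorff} if $K/\Fc$ is Hausdorff. Equivalently, $L_{x_k}$ tends to $L_x$ whenever $x_k\to x$ in $K$. Let $B(K)$ be the set of points of $K$ where $\vol|K$ is not locally bounded. It is compact, saturated and invariant, and $B(M)=B_0$.

\begin{lemma}\label{bad}
Let $K$ be admissible. Then $B(K)\neq K$, and if $B(K)=\emptyset$ then $K$ is Hausdorff. If $x_k\in K$ and $d(x_k,B(K))\to0$, then $L_{x_k}$ tends to $B(K)$.
\end{lemma}

\begin{proof}
By Baire's theorem one of the closed sets $K\cap\{\vol\leq n\}$ has interior in $K$, so $B(K)\neq K$. The second claim follows from \eqref{conv}. If the third fails, then along a subsequence there are $z_k\in L_{x_k}$ converging to some $z\in K\setminus B(K)$. By \eqref{conv} these leaves tend to $L_z$, which is at positive distance from $B(K)$, a contradiction.
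\end{proof}

\subsection{Growth of the Volume.}

The next proposition uses limits of normalized leaves, as in \cite{Su2,EMS}. It does not need hyperbolicity.

\begin{proposition}\label{growth}
Every leaf $L$ satisfies $\log\vol(f^nL)=o(n)$ as $n\to+\infty$.
\end{proposition}

\begin{proof}
Let $m_L$ denote the Riemannian measure of a leaf $L$. Let $\mathcal M$ be the set of finite measures on $M$ which, in each foliation box, are integrals of the Riemannian measures of the plaques against a measure on the set of plaques. The set $\mathcal M$ is weakly closed, and its elements correspond to holonomy invariant transverse measures. Each leaf has finitely many plaques in a finite regular atlas, so such a transverse measure is an integral of the counting measures of these finite sets. Thus
\begin{equation}\label{dec}
m=\int\frac{m_{L_x}}{\vol(x)}\,dm(x)\qquad\text{for all }m\in\mathcal M.
\end{equation}
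Let $J=|\det(df|E^c)|$, and define $Tm=f_*(Jm)$ and $\Phi(m)=\int\vol^{-1}dm$. The operator $T$ is weakly continuous. For every leaf, $Tm_L=m_{fL}$ and $\Phi(m_L)=1$. By \eqref{dec}, each non-zero $m\in\mathcal M$ satisfies $\Phi(Tm)=\Phi(m)\in(0,\infty)$.

If the proposition fails for $L$, there is $t>1$ such that $Z_k=\sum_{n=0}^kt^{-n}\vol(f^nL)\to\infty$. The probabilities $m_k=Z_k^{-1}\sum_{n=0}^kt^{-n}m_{f^nL}$ satisfy $Tm_k\geq tm_k-tZ_k^{-1}m_L$. A weak accumulation point $m\in\mathcal M$ then satisfies $Tm\geq tm$. Hence $\Phi(m)\geq t\Phi(m)$, which is impossible.
\end{proof}

\subsection{Hooks.}

Although there may be no center stable foliation, each center plaque has a local stable manifold (\cite[Theorem 6.1]{HPS}; see also \cite[Section 3]{Go}). Together with uniform transversality this gives constants $r_0>0$ and $C\geq1$ for which the following hold, both for $f$ and for $f^{-1}$.

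\begin{itemize}
\item The discs $W^s(a;r_0)$, $a\in L(x;r_0)$, are pairwise disjoint. Their union $S_x$ is an embedded $\mathcal C^1$ submanifold tangent to $E^s\oplus E^c$.
\item For any $x,y\in M$ there is at most one pair $(a,w)$ with
$$a\in L(x;r_0),\qquad w\in W^s(a;r_0),\qquad y\in W^u(w;r_0).$$
\item If $d(x,y)<r_0/C$, this pair exists and depends continuously on $(x,y)$. The leafwise distances from $x$ to $a$, from $a$ to $w$ and from $w$ to $y$ are at most $Cd(x,y)$.
\end{itemize}

We call $(a,w,y)$ the \emph{hook} from $L(x;r_0)$ to $y$. It has \emph{foot} $a$, \emph{corner} $w$, a \emph{stable leg} from $a$ to $w$ and an \emph{unstable leg} from $w$ to $y$. Fix $r=r_0/(10C)$.

\begin{definition}
A path $\gamma$ in $M$ is \emph{followed} if there is a center path $\alpha$ with $\alpha(0)=\gamma(0)$ and $d(\alpha(t),\gamma(t))<2r$ for all $t$.
\end{definition}

In this case the hooks $(a(t),w(t),\gamma(t))$ from $L(\alpha(t);r_0)$ to $\gamma(t)$ vary continuously, $a$ is a center path, and $a(0)=w(0)=\gamma(0)$. Let $s(\gamma)$ and $u(\gamma)$ be the largest lengths of their stable and unstable legs. The path $\gamma$ lies within distance $s(\gamma)+u(\gamma)$ of $L_{\gamma(0)}$. The case $n=0$ of the next lemma shows that the hooks do not depend on $\alpha$.

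\begin{lemma}\label{legs}
Let $n\geq0$. If $\gamma$ and $f^n\gamma$ are followed, then $f^n$ maps the hooks of $\gamma$ to the hooks of $f^n\gamma$. In particular $u(\gamma)\leq\lambda^nr_0$ and $s(f^n\gamma)\leq\lambda^nr_0$.
\end{lemma}

\begin{proof}
Let $a,w$ be the feet and corners for $\gamma$, and $a',w'$ those for $f^n\gamma$. The set of $t$ with $a'(t)=f^na(t)$ and $w'(t)=f^nw(t)$ is closed and contains $0$. We show that it is open.

Let $t$ belong to it. Since $f^n$ contracts stable leaves, it maps a neighborhood of $w(t)$ in $S_{a(t)}$ into $S_{a'(t)}$. The two manifolds have the same dimension, so the image is a neighborhood of $w'(t)$ in $S_{a'(t)}$. For $t'$ near $t$ the point $f^{-n}w'(t')$ therefore lies in $S_{a(t)}$. It also lies in $W^u(\gamma(t');r_0)$, so it equals $w(t')$ by uniqueness of hooks. Finally, $f^na(t')$ and $a'(t')$ are points of $L(a'(t);r_0)$ whose stable discs contain $w'(t')$, so they coincide.
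\end{proof}

\begin{lemma}\label{tube}
Every leaf $P$ has a neighborhood $V$ such that a path $\gamma$ is followed whenever $\gamma\cup L_{\gamma(0)}\subset V$.
\end{lemma}

\begin{proof}
Take a $\mathcal C^1$ tubular neighborhood $q:V\to P$ whose fibers are transverse to $E^c$ and have diameter less than $r$. The map $q:L_{\gamma(0)}\to P$ is a local diffeomorphism between closed manifolds, hence a covering. Let $\alpha$ be the lift of $q\circ\gamma$ that starts at $\gamma(0)$.
\end{proof}

\subsection{Coherent Points.}

\begin{definition}
A point $x$ is \emph{$s$-coherent} if $L(y;r)\subset S_x$ for every $y\in W^s(x;r)$. It is \emph{$u$-coherent} if it is $s$-coherent for $f^{-1}$.
\end{definition}

A point $z\in L(y;r)$ lies in $S_x$ exactly when the hook from $L(x;r_0)$ to $z$ has trivial unstable leg. Hooks and foliations are continuous, so \emph{the set of $s$-coherent points is closed}.

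Let $\sigma$ be a path in $W^s(x;r)$ from $x$ to $y$, and let $\gamma$ be a path in $L(y;r)$ starting at $y$. The concatenation $\sigma\gamma$ is followed, with $\alpha$ constant. Thus $x$ is $s$-coherent if and only if $u(\sigma\gamma)=0$ for all such $\sigma$ and $\gamma$.

The next lemma localizes the known fact that uniform compactness implies coherence \cite{BB,Ca2}. It needs information only along a subsequence of times.

\begin{lemma}\label{return}
Let $y\in W^s(x)$, and suppose that $f^{n_k}(L_x\cup L_y)$ tends to a leaf $P$ for some $n_k\to+\infty$. Then:
\begin{enumerate}
\item[(a)] $f^nL_y\subset W^s(f^nL_x;r_0)$ for some $n$;
\item[(b)] if $y\in W^s(x;r)$, then $L(y;r)\subset S_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a stable path $\sigma$ from $x$ to $y$, inside $W^s(x;r)$ in case (b). For $k\geq k_0$ the set $f^{n_k}(L_x\cup\sigma\cup L_y)$ lies in the neighborhood of $P$ given by Lemma \ref{tube}. So for every center path $\gamma$ starting at $y$, the paths $f^{n_k}(\sigma\gamma)$ with $k\geq k_0$ are followed. By Lemma \ref{legs}, every iterate of $\sigma\gamma$ that is followed has $u=0$. Apply this to $f^{n_{k_0}}(\sigma\gamma)$ to get (a), and to $\sigma\gamma$ with $\gamma\subset L(y;r)$ to get (b).
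\end{proof}

Combining (b) with \eqref{conv} gives the following.

\begin{corollary}\label{omega}
If the $\omega$-limit set of $x$ is not contained in $B_0$, then $x$ is $s$-coherent.
\end{corollary}

\subsection{Width near a Hausdorff Set.}\label{secwidth}

Fix a Hausdorff admissible set $K$, and let $U_\rho=\{x:d(x,K)\leq\rho\}$. The compact metrizable space $K/\Fc$ embeds in the Hilbert cube. By Tietze's theorem the resulting map on $K$ extends to a continuous map $\pi_0$ from $M$ to the cube. Put $\pi=(\pi_0,d(\cdot,K))$, so that $\pi^{-1}(\pi(x))=L_x$ for $x\in K$.

\begin{definition}
The \emph{width} of $A\subset M$ is $\wid(A)=\operatorname{diam}\pi(A)$. The set $A$ is \emph{$\delta$-thin} if it meets $U_\delta$ and $\wid(A)\leq\delta$.
\end{definition}

Width is subadditive on sets that intersect. Sets of small diameter, and sets lying close to a single leaf of $K$, have uniformly small width. Conversely, if $A_k$ is $\delta_k$-thin and $\delta_k\to0$, then a subsequence of $A_k$ tends to a leaf of $K$. Arguing by contradiction, and using Lemma \ref{tube} for the first item, we obtain:
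\begin{itemize}
\item[(T1)] There is $\e>0$ such that a path $\gamma$ is followed whenever $\gamma\cup L_{\gamma(0)}$ is $4\e$-thin.
\item[(T2)] Given $N$ and $\eta>0$, there is $\delta>0$ such that $f^jA$ is $\eta$-thin whenever $A$ is $\delta$-thin and $|j|\leq N$.
\end{itemize}
From now on $\e$ is the constant of (T1).

\begin{lemma}\label{shrink}
For every $\eta>0$ there are $N\geq1$ and $\rho>0$ with the following property. If $\gamma$ is a path with $\gamma(0)\in U_\rho$ and $\wid(f^j\gamma)\leq\e$ for $|j|\leq N$, then $\wid(\gamma)\leq\eta$.
\end{lemma}

\begin{proof}
Choose $N$ so that the closed $2\lambda^Nr_0$-neighborhood of each leaf of $K$ has width at most $\eta$. Choose $\rho$ so that the iterates $f^j$, $|j|\leq N$, of any segment of length at most $\rho$ have width at most $\e$. Prepend to $\gamma$ such a segment starting at a point $x\in K$, and call the result $\Gamma$. By (T1) the paths $f^{-N}\Gamma$, $\Gamma$ and $f^N\Gamma$ are followed. Lemma \ref{legs} gives $s(\Gamma),u(\Gamma)\leq\lambda^Nr_0$, so $\gamma$ lies within $2\lambda^Nr_0$ of $L_x$.
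\end{proof}

The two consequences below adapt arguments of R. Ma\~n\'e \cite{Ma} and H. Kato \cite{Ka} for expansive and continuum-wise expansive homeomorphisms.

\begin{corollary}\label{concat}
Let $\eta\leq\e/2$, and let $N,\rho$ be as in Lemma \ref{shrink}. Let $\gamma$ be a concatenation of at most $2^k$ paths $\gamma^i$ such that $f^j\gamma^i(0)\in U_\rho$ and $\wid(f^j\gamma^i)\leq\e$ for $a\leq j\leq b$. Then
$$\wid(f^j\gamma)\leq\eta\qquad\text{for }\ a+(k+1)N\leq j\leq b-(k+1)N.$$
\end{corollary}

\begin{proof}
The case $k=0$ is Lemma \ref{shrink}. For $k\geq1$, split $\gamma$ into two concatenations of at most $2^{k-1}$ paths. By induction $\wid(f^j\gamma)\leq2\eta\leq\e$ for $a+kN\leq j\leq b-kN$. Now apply Lemma \ref{shrink} again.
\end{proof}

\begin{corollary}\label{between}
For every $\eta\in(0,\e]$ there is $\delta>0$ with the following property. Let $\gamma$ be a path with $f^j\gamma(0)\in U_\delta$ for $a\leq j\leq b$, and suppose that $f^a\gamma$ and $f^b\gamma$ have width at most $\delta$. Then $\wid(f^j\gamma)\leq\eta$ for $a\leq j\leq b$.
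\end{corollary}

\begin{proof}
Take $N,\rho$ from Lemma \ref{shrink} for $\eta/2$, and $\delta\leq\rho$ from (T2) for $N$ and $\eta/2$. If the conclusion fails, by continuity there is $t$ with $\max_{a\leq j\leq b}\wid(f^j\gamma_t)=\eta$. Let $j$ attain this maximum. By (T2) we have $a+N<j<b-N$. Then Lemma \ref{shrink} gives $\wid(f^j\gamma_t)\leq\eta/2$, a contradiction.
\end{proof}

\subsection{Historical Note.}

Compact foliations of closed manifolds with unbounded volume were found by D. Sullivan \cite{Su1} and, in dimension four, by Epstein and E. Vogt \cite{EV}. For center foliations, A. Gogolev \cite{Go} proved uniform compactness when $\dim E^c=1$ and $\dim E^s,\dim E^u\leq2$, and when $\dim E^s=\dim E^u=1$. Besides the criterion of \cite{Ca1}, Carrasco treated foliations by circles \cite{Ca2}. V. De Martino and S. Martinchich \cite{DM} treated the case $\dim E^u=1$. All four papers assume dynamical coherence or unique integrability of $E^c$. The idea of attacking the problem through nested bad sets, which go back to \cite{Ep1}, is due to \cite{Ca1}. It appears below as the choice of a minimal non-Hausdorff set.

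\section{Proof of the Main Theorem}

\subsection{From Coherent Points to Bounded Volume.}

We first show that a leaf which stays near a Hausdorff set cannot keep drifting across it.

\begin{proposition}\label{tame}
Suppose that every point is $s$-coherent, and let $K$ be a Hausdorff admissible set. For every $\eta>0$ there is $\rho>0$ such that each leaf $L$ with $f^nL\subset U_\rho$ for all $n\geq0$ satisfies $\wid(f^nL)\leq\eta$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\delta$ be given by Corollary \ref{between} for the value $\e$. Let $\gamma$ be a center path with $\wid(\gamma)<\delta$, and put $y=\gamma(0)$. We show that
\begin{equation}\label{forward}
\wid(f^n\gamma)\leq\e\qquad\text{for all }n\geq0,
\end{equation}
provided that the forward orbit of $y$ is close enough to $K$.

\emph{Step 1: $y\in W^s(K)$ and the forward orbit of $y$ lies in $U_\delta$.} Let $I$ be the set of $t$ such that $\wid(f^n\gamma_t)\to0$. It is an interval containing $0$. By Corollary \ref{between}, the path $\gamma_t$ satisfies \eqref{forward} for each $t\in I$. By continuity so does $\gamma_{t^*}$, where $t^*=\sup I$. It is therefore enough to show that $I$ contains a neighborhood of $t^*$ in $[0,1]$.

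Let $\sigma$ be a stable path from a point $x\in K$ to $y$. By (T1) the path $f^n(\sigma\gamma_{t^*})$ is followed for all large $n$. By Lemma \ref{legs} there is $m$ such that $f^m(\sigma\gamma_{t^*})$ has $u=0$ and $s<r$. So $f^m\gamma_{t^*}\subset W^s(f^mL_x;r)$. The points of $f^mL_x$ are $s$-coherent, hence $f^m\gamma_t\subset W^s(f^mL_x;r_0)$ for all $t$ near $t^*$. For these $t$ and $n\geq m$, the path $f^n\gamma_t$ lies within $\lambda^{n-m}r_0$ of the leaf $f^nL_x\subset K$. Thus $t\in I$.

\emph{Step 2: the forward orbit of $y$ lies in $U_\rho$, where $\rho<r$ and $(C+1)\rho\leq\delta$.} For each $m\geq0$ there is a hook to $f^my$ with foot in $K$ and legs of length at most $C\rho$. Let $w_m$ be its corner, and put $y_m=f^{-m}w_m$. Then $y_m\in W^s(K)$ and $y_m\to y$. The point $f^ny_m$ is within $C\rho$ of $f^ny$ for $0\leq n\leq m$, and within $C\rho$ of $K$ for $n\geq m$. So Step 1 applies to center paths starting at $y_m$. The path $\gamma$ is a uniform limit of such paths, and \eqref{forward} passes to the limit.

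\emph{Step 3.} We may assume that $\eta\leq\e/2$, and that $\rho$ is small enough for both Step 2 and Corollary \ref{concat}. Cover $L$ by finitely many leafwise balls of width less than $\delta$. Since $L$ is connected, there is $k$ such that any two of its points are joined by a concatenation of at most $2^k$ paths, each lying in one ball. These paths satisfy \eqref{forward}. Corollary \ref{concat} gives $\wid(f^nL)\leq\eta$ for $n\geq(k+1)N$.
\end{proof}

\begin{proposition}\label{criterion}
If the $s$-coherent points are dense and the $u$-coherent points are dense, then $\Fc$ is uniformly compact.
\end{proposition}

\begin{proof}
Both sets are closed, so Proposition \ref{tame} applies to $f$ and to $f^{-1}$. By Theorem \ref{epstein} it suffices to show that $M$ is Hausdorff.

\emph{Claim 1: If $K$ is a Hausdorff admissible set, there is $\rho>0$ such that every admissible $K'\subset U_\rho$ is Hausdorff.}

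Take $\delta$ from Corollary \ref{between} for the value $\e$. Take $\rho\leq\min\{\delta,\e\}$ from Proposition \ref{tame} for the value $\delta$, for both $f$ and $f^{-1}$. Each leaf $L\subset K'$ has $\wid(f^{\pm n}L)\leq\delta$ for large $n$. Applying Corollary \ref{between} to the paths in $L$ gives $\wid(L)\leq\e$.

Let $x_k\to x$ in $K'$, and fix $N$. Let $A_k$ be the union of $L_x$, $L_{x_k}$ and a shortest segment from $x$ to $x_k$. For large $k$ the sets $f^jA_k$, $|j|\leq N$, are $3\e$-thin. By (T1) and Lemma \ref{legs}, every path in $A_k$ starting at $x$ has $s,u\leq\lambda^Nr_0$. So $L_{x_k}$ lies within $2\lambda^Nr_0$ of $L_x$. As $N$ is arbitrary, the claim follows.

\emph{Claim 2: If $K'$ is admissible and $K=B(K')$ is non-empty and Hausdorff, then $K'$ is Hausdorff.}

Let $x_k\to x$ in $K'$, and put $L_k=L_{x_k}$. If $x\notin K$, then $L_k$ tends to $L_x$ by \eqref{conv}. Suppose $x\in K$, and measure widths relative to $K$. Since $\pi^{-1}(\pi(x))=L_x$, it suffices to show that $\wid(L_k)\to0$.

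Fix $\eta\in(0,\e]$, and take $\delta$ from Corollary \ref{between}. Take $\rho\leq\delta$ from Proposition \ref{tame} for the value $\delta/2$, for both $f$ and $f^{-1}$. By Lemma \ref{bad}, for each fixed $j$ we have $f^jL_k\subset U_\rho$ when $k$ is large. Let $I_k$ be the largest interval of integers containing $0$ on which this inclusion holds.

We assert that for large $k$ there is $a\in I_k$ with $a\leq0$ and $\wid(f^aL_k)\leq\delta$. Suppose that this fails along a subsequence. Then $a_k=\inf I_k$ is finite, by Proposition \ref{tame} for $f^{-1}$, and $a_k\to-\infty$. Choose $z_k\in f^{a_k-1}L_k\setminus U_\rho$. We may assume $z_k\to z\in K'\setminus K$. By \eqref{conv}, the leaves $f^{a_k}L_k$ converge in the Hausdorff metric to $L=fL_z$. Hence $f^nL\subset U_\rho$ for all $n\geq0$, and so $\wid(f^nL)\leq\delta/2$ for some $n\geq 0$. For large $k$ we get $\wid(f^{a_k+n}L_k)\leq\delta$ with $a_k+n\leq0$, a contradiction.

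By symmetry, for large $k$ there is also $b\in I_k$ with $b\geq0$ and $\wid(f^bL_k)\leq\delta$. Corollary \ref{between} gives $\wid(L_k)\leq\eta$, which proves Claim 2.

Suppose now that $M$ is not Hausdorff. The intersection $K$ of a chain of non-Hausdorff admissible sets is admissible, and every neighborhood of $K$ contains a member of the chain. By Claim 1, $K$ is not Hausdorff. Zorn's lemma therefore gives a minimal non-Hausdorff admissible set $K'$. By Lemma \ref{bad}, $B(K')$ is a proper admissible subset of $K'$, so it is Hausdorff. This contradicts Claim 2.
\end{proof}

Conditions (1), (2) and (3) are unchanged when $f$ is replaced by $f^{-1}$. So it remains to show that each of them makes the $s$-coherent points dense.

\subsection{Periodic Leaves.}

Assume (1). Let $P$ be a leaf of period $\ell$, and let $L$ be a leaf containing a point $y\in W^s(p)$ with $p\in P$. Choose $n_k\to+\infty$ such that $\vol(f^{n_k}L)$ is bounded and $f^{n_k}p$ converges. By \eqref{conv}, $f^{n_k}(P\cup L)$ tends to a leaf. Lemma \ref{return}(a) gives $f^nL\subset W^s(f^nP;r_0)$ for some $n$. Therefore $f^{k\ell}L$ tends to $P$ as $k\to+\infty$.

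If $x\in W^s(P)$ and $y\in W^s(x;r)$, this applies to both $L_x$ and $L_y$. By Lemma \ref{return}(b), every point of $W^s(P)$ is $s$-coherent.

Now let $x$ be any point of $M$, and let $z\in\omega(x)$. The point $z$ is chain recurrent, so by the Closing Lemma some periodic leaf $P$ passes at distance less than $r$ from $z$. For infinitely many $n$ we have $d(f^nx,z)<r$, and then there is a hook to $f^nx$ with foot in $P$. If $w$ is its corner, the point $f^{-n}w$ lies in $W^s(f^{-n}P)$ and is within $\lambda^nr_0$ of $x$. So the $s$-coherent points are dense. \qed

\subsection{Centrally Non-wandering Maps.}

Assume (2). By \eqref{conv}, the open dense set $M\setminus B_0$ is covered by open saturated sets $O$ with $\overline O\cap B_0=\emptyset$. Fix one of them. The set $O_k=O\cap\bigcup_{n\geq k}f^{-n}O$ is open and saturated.

We claim that $O_k$ is dense in $O$. Otherwise $V_0=O\setminus\overline{O_k}$ is non-empty, open and saturated. By (2) we can choose $n_i\geq1$ so that the sets $V_i=V_{i-1}\cap f^{-n_i}V_{i-1}$ are all non-empty. A point of $V_k$ lies in $V_0$ and returns to $V_0$ at time $n_1+\dots+n_k\geq k$. So it lies in $O_k$, a contradiction.

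By Baire's theorem $\bigcap_kO_k$ is dense in $O$. The $\omega$-limit set of each of its points meets $\overline O$, so these points are $s$-coherent by Corollary \ref{omega}. \qed

\subsection{Hausdorff Bad Sets.}

Assume (3). We may suppose that $B_0\neq\emptyset$, and we use Section \ref{secwidth} with $K=B_0$. Corollary \ref{omega} says nothing about points attracted to $B_0$, so another argument is needed for them. Put
$$\OO=\bigcup_{R>0}\operatorname{int}\{y\in M:W^s(y;R)\cap B_0\neq\emptyset\}.$$
This set is open, invariant, and a union of stable leaves.

The idea is as follows. By Proposition \ref{growth}, a leaf has few plaques at time $n$, so many pairs of its points are close in the leaf at two distant times. Each such pair determines a loop in the leaf, and this loop can be pushed along a stable path until it reaches $B_0$. We will use M.H.A. Newman's theorem \cite{Ne}: \emph{a periodic homeomorphism of a connected manifold that fixes a non-empty open set pointwise is the identity.}

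\begin{proposition}\label{transport}
Let $L$ be a leaf with trivial holonomy, and let $A\subset L\cap\OO$ be compact and connected. Then $\wid(f^jA)\leq\e$ for all large $j$.
\end{proposition}

\begin{proof}
Take $N,\rho$ from Lemma \ref{shrink} for $\eta=\e/2$. Take $\tau<r$ such that sets of diameter at most $2\tau$ have width at most $\e/2$. If $x'\in L(x;r)$, both legs of the hook from $L(x;r_0)$ to $x'$ are trivial. By uniform continuity of hooks there is $\tau'<\min\{\tau,\rho\}$ such that, whenever $x'\in L(x;r)$ and $d(p,x)<\tau'$, the legs of the hook from $L(p;r_0)$ to $x'$ have length at most $\tau$. By compactness there is $R$ such that every point of $A$ is joined to $B_0$ by a stable path of length at most $R$. Fix $m$ with $\lambda^mR<\tau'$.

\emph{Claim: Let $n\geq m$, and let $z,z'\in A$ satisfy $f^mz'\in L(f^mz;r)$ and $f^nz'\in L(f^nz;r)$. Then $z$ is joined to $z'$ by a path $\Gamma$ in $M$ with $\wid(f^j\Gamma)\leq\e$ for $m\leq j\leq n$.}

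Let $\sigma$ be a stable path of length at most $R$ from $z$ to a point $q\in B_0$, with $\sigma(t)\notin B_0$ for $t<1$. For $i\in\{m,n\}$ and $p$ in a neighborhood of $\sigma$ in $M$, consider the hook from $L(f^ip;r_0)$ to $f^iz'$. Let $h_i(p)$ and $w_i(p)$ be the images under $f^{-i}$ of its foot and its corner, and put $H_i=(h_i,w_i)$. The maps $H_i$ are continuous and locally constant along center leaves, and $H_m(z)=H_n(z)=(z',z')$. Near any $p$, the map that $h_i$ induces on local plaques is the holonomy along a center path from $p$ to $h_i(p)$.

Suppose that $H_m(p)=H_n(p)$. Then the two center paths have the same endpoints, so their holonomies differ by an element $g_p$ of the holonomy group of $L_p$. We check that if $g_p$ is trivial, then $H_m=H_n$ near $p$. Let $p'$ be close to $p$. The point $f^nw_m(p')$ varies continuously in the leaf $W^u(f^nz')$, so it stays in $W^u(f^nz';r_0)$. It also lies in $W^s(f^nh_m(p');r_0)$, because $n\geq m$. Since $g_p$ is trivial, $f^nh_m(p')$ is in the same local plaque as $f^nh_n(p')$, hence in $L(f^np';r_0)$. Uniqueness of hooks gives $H_m(p')=H_n(p')$.

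Let $E$ be the set of $t\in[0,1)$ such that $H_m=H_n$ in a neighborhood of $\sigma(t)$. It is open, and it contains $0$ because $L$ has trivial holonomy. Let $t<1$ be in its closure, and put $p=\sigma(t)$. Then $H_m(p)=H_n(p)$. The germ $g_p$ has finite order because $p\notin B_0$, so it is represented by a periodic homeomorphism of a connected transversal. This homeomorphism fixes an open set pointwise, because $t\in\overline E$. By Newman's theorem $g_p$ is trivial, so $t\in E$. Hence $E=[0,1)$, and by continuity $H_m(q)=H_n(q)$.

Write $(q',w)$ for this common value, so that $q'\in L_q$. The stable leg from $q'$ to $w$ has length at most $\tau$ at time $m$. The unstable leg from $w$ to $z'$ has length at most $\tau$ at time $n$. So the two legs form a path whose iterates have diameter at most $2\tau$ at all times $m\leq j\leq n$. Let $\Gamma$ consist of $\sigma$, then a center path from $q$ to $q'$, and then these two legs. At the times considered, the first and last parts have width at most $\e/2$. The middle part has width $0$, since $L_q\subset B_0$. This proves the Claim.

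Cover $f^mL$ and $f^nL$ by $O(\vol f^mL)$ and $O(\vol f^nL)$ leafwise balls of radius $r/2$. Pull both covers back to $L$ and take pairwise intersections. This covers $A$ by $k_n$ relatively open sets, and the Claim applies to any two points in the same set. By Proposition \ref{growth}, $\log k_n=o(n)$.

Since $A$ is connected, any two of its points are joined by a concatenation of at most $k_n$ paths given by the Claim. These paths start in $A$, and $f^jA\subset U_\rho$ for $j\geq m$. By Corollary \ref{concat}, $\wid(f^jA)\leq\e$ whenever
$$m+(\lceil\log_2k_n\rceil+1)N\leq j\leq n-(\lceil\log_2k_n\rceil+1)N.$$
For large $j$ these inequalities hold with $n=2j$.
\end{proof}

To finish, suppose that some non-empty open set $O$ contains no $s$-coherent point.

We first find $z\in O$ such that $L_z$ has trivial holonomy and lies in $\OO$. By Corollary \ref{omega}, the forward orbit of each point of $O$ tends to $B_0$. So for each $k$ the relatively closed sets $\{x\in O:f^nx\in U_{1/k}\text{ for all }n\geq m\}$, $m\geq0$, cover $O$. By Baire's theorem the union of their interiors is dense in $O$. Choose $z$ with trivial holonomy that belongs to this union for every $k$.

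By Lemma \ref{bad}, for every $\rho>0$ there is then an open \emph{saturated} set $V\ni z$ with $f^nV\subset U_\rho$ for all large $n$. The set $V$ contains $W^u(L_z;\tau)$ for some $\tau>0$, so $W^u(f^nL_z;r_0)\subset U_\rho$ for all large $n$. Hence, if $z'\in L_z$ and $p\in\omega(z')$, then $W^u(L(p;r_0);r_0)\subset B_0$. The hooks of $f^{-1}$ join every point near $p$ to this set by a stable path of length less than $r_0$. So $p\in\OO$, and therefore $z'\in\OO$. Thus $L_z\subset\OO$.

We now show that $z$ is $s$-coherent, which is a contradiction. Let $\sigma$ be a path in $W^s(z;r)$ from $z$ to $y$, and let $\gamma$ be a path in $L(y;r)$ starting at $y$. We must prove that $u(\sigma\gamma)=0$.

Assume first that $\gamma\subset\OO$. Take $y'$ close to $y$ with trivial holonomy. By continuity of the foliations there are a point $z'$ close to $z$, a path $\sigma'\subset W^s(z';r)$ from $z'$ to $y'$ close to $\sigma$, and a path $\gamma'\subset L(y';r)\cap\OO$ starting at $y'$ and close to $\gamma$. By Theorem \ref{epstein} and \eqref{conv}, the leaf $L_{z'}$ has trivial holonomy and lies in $\OO$. Proposition \ref{transport} applies to $L_{z'}$ and to $\gamma'$. So for large $n$ the set $f^n(L_{z'}\cup\sigma'\cup\gamma')$ is $3\e$-thin, and $f^n(\sigma'\gamma')$ is followed by (T1). Lemma \ref{legs} gives $u(\sigma'\gamma')=0$. Letting $y'\to y$ gives $u(\sigma\gamma)=0$.

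In general, let $t^*$ be the largest $t$ with $u(\sigma\gamma_t)=0$. Then $\gamma_{t^*}\subset W^s(L_z)\subset\OO$. If $t^*<1$, we would have $\gamma_t\subset\OO$ for some $t>t^*$, and the previous case would contradict the choice of $t^*$. So $t^*=1$. This completes the proof of the Main Theorem. \qed

\section{Concluding Remarks}

Conditions (1) and (3) are clearly necessary for uniform compactness, so each of them characterizes it. Necessity of condition (2) would imply that every Anosov diffeomorphism is transitive, as one sees by taking the product with the identity of a circle.

We have not proved that every compact center foliation is uniformly compact. By the Main Theorem and Proposition \ref{growth}, a counterexample would have all of the following features.
\begin{itemize}
\item Some non-empty open saturated set is disjoint from all its iterates.
\item After possibly replacing $f$ by $f^{-1}$, some leaf $L$ meets the stable manifold of a periodic leaf, and $\vol(f^nL)$ tends to infinity at a subexponential rate.
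\item The bad set has a non-Hausdorff leaf space, so $B(B_0)\neq\emptyset$.
\end{itemize}
The proof of Proposition \ref{transport} pushes loops only as far as the first bad leaf, and measures widths relative to $B_0$. We do not know how to continue it into the deeper bad sets.

\section*{Appendix: The Closing Lemma}

Shadowing and closing up to motion along the center are known for $\mathcal C^1$ center foliations \cite{HZZ} and under coherence assumptions \cite{KT}. The fixed point method of those papers gives the statement we need for a continuous center foliation. We include the proof.

\begin{closing}
Every chain recurrent point of $f$ lies in the closure of the union of the periodic leaves.
\end{closing}

\begin{proof}
Give $N_x=E^s_x\oplus E^u_x$ the norm $\max\{\|v^s\|,\|v^u\|\}$, and fix $\lambda'\in(\lambda,1)$. Let $\tau>0$ be small, and suppose that $d(fx,x')\leq\tau^2$. For $v\in N_x$ with $\|v\|\leq\tau$, the center plaque through $f(\exp_xv)$ meets the local transversal $\exp_{x'}(N_{x'})$ in a single point $\exp_{x'}F(v)$. The map $F$ is continuous. Since $df$ and the splitting are uniformly continuous,
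$$F(v)=(A^sv^s,A^uv^u)+e(v),$$
where $A^\sigma:E^\sigma_x\to E^\sigma_{x'}$ are linear isomorphisms with $\|A^s\|,\|(A^u)^{-1}\|\leq\lambda'$, and $\|e(v)\|=o(\tau)$ uniformly. Take $\tau$ so small that $\|e(v)\|\leq(1-\lambda')\tau$.

A chain recurrent point $x_0$ lies on a periodic $\tau^2$-pseudo-orbit $(x_i)_{i\in\mathbb Z/n}$. Let $F_i,A_i^\sigma,e_i$ correspond to the pair $(x_i,x_{i+1})$. The formulas
$$\widehat v^{\,s}_{i+1}=A_i^sv_i^s+e_i^s(v_i),\qquad \widehat v^{\,u}_i=(A_i^u)^{-1}\big(v^u_{i+1}-e_i^u(v_i)\big)$$
define a continuous map $(v_i)\mapsto(\widehat v_i)$ from the product of the closed $\tau$-balls of the spaces $N_{x_i}$ to itself. By Brouwer's theorem it has a fixed point, and this point satisfies $F_i(v_i)=v_{i+1}$ for all $i$. So the leaf through $\exp_{x_0}v_0$ is fixed by $f^n$. It passes within $2\tau$ of $x_0$.
\end{proof}

\end{document}
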